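\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bsz}{{\boldsymbol z}}
\newcommand{\col}{\colon}

\theoremstyle{remark}
\newtheorem{step}{Step}

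\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{subchunk}{}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{Question}{Question}

\numberwithin{equation}{theorem}
\numberwithin{subchunk}{theorem}

\begin{document}

\title[Tensor product of an ideal with its dual]
{Tensor product of an ideal with its dual:\\
The Huneke--Wiegand conjecture\\ for ideals in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a one-dimensional local complete intersection domain. A
conjecture of Huneke and Wiegand predicts that $M\otimes_R\Hom_R(M,R)$ has
torsion for every finite torsion-free module $M$ that is not free. They
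proved it for hypersurfaces. We prove it for all ideals when $R$ has
codimension two. More generally, over a Cohen-Macaulay local ring of
codimension two, the ring and its dualizing module are the only maximal
Cohen-Macaulay modules of rank one without self-extensions in degrees
$1,\dots,\dim R$. We also prove the conjecture for modules of any rank over
the rings of free numerical semigroups, and hence over all Gorenstein
monomial space curves.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring, and modules
are finitely generated unless they are injective hulls. The difference
$\edim R-\depth R$ is denoted $\codepth R$; for Cohen-Macaulay rings it is
the embedding codimension. We put $M^*=\Hom_R(M,R)$, and
$M^\dagger=\Hom_R(M,D)$ when $R$ has a dualizing module $D$.

If $M$ is free, then so is $M\otimes_RM^*$. In 1994 Huneke and Wiegand
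\cite{HW} proposed a strong converse, and proved it for hypersurface rings.

\begin{Conjecture}
Let $R$ be a Gorenstein local domain of dimension one. If $M$ and
$M\otimes_RM^*$ are torsion-free, then $M$ is free.
\end{Conjecture}

Counterexamples, which are ideals, were found in 2026; see the account in
\cite{Ly}. This leaves the conjecture for complete intersections. To our
knowledge it has been open in the first case beyond hypersurfaces, that of
ideals in codimension two. We settle that case. Our results are as follows,
with $\ell$ denoting length.

\begin{enumerate}[\rm\text{Section} 1.]
\item[\rm Section \ref{Plane}.]
A module $L$ of finite length over a two-dimensional regular local ring has
$\ell(\End L)=\ell(L)$ only if $L$ or its Matlis dual is cyclic.
\item[\rm Section \ref{Codepth}.]
If $R$ is Cohen-Macaulay with $\codepth R\le2$, the module $M$ has rank one,
and $M$ and $M\otimes_RM^\dagger$ are maximal Cohen-Macaulay, then
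$M\cong R$ or $M\cong D$. In particular, the Conjecture holds for ideals when
$\codepth R\le2$.
\item[\rm Section \ref{Towers}.]
Over certain artinian complete intersections $A$, which include all
truncated polynomial algebras, every non-free module $L$ satisfies
$\ell(A)\ell(\End L)>\ell(L)^2$ and $\Ext^1_A(L,L)\ne0$.
\item[\rm Section \ref{Curves}.]
The Conjecture holds for all modules when $R$ is the ring of a free numerical
semigroup (e.g., of a symmetric semigroup on three generators).
\end{enumerate}

None of these results restricts the characteristic or the residue field. They
do not settle the Conjecture for all complete intersections. Section
\ref{Relations} compares them with earlier work and says what is left.

The plan of the proofs has a parallel in the work of Avramov, Buchweitz, and \c
Sega on Tachikawa's conjecture. In \cite[2.1, 2.2, 6.1]{ABS}, vanishing of
$\Ext$ makes $D\otimes_RD$ torsion-free. A property of this module at the
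generic points, namely that it equals the symmetric square of $D$, then
persists on the closed fiber. There a count of ranks shows that $D$ is
cyclic. We take a similar route with $M\otimes_RM^\dagger$. This module has
no symmetric square to be compared with, so the generic information that we
carry to the closed fiber, in Section \ref{Fibers}, is its length. The counts
on the closed fiber are the main work, and occupy Sections \ref{Plane} and
\ref{Towers}. Two elementary facts on lengths are placed in Appendix
\ref{Lengths}.

\section{Generic and closed fibers}
\label{Fibers}

We first list the facts on duality and multiplicity that are needed. They can
be found in \cite[\S\S 3.2, 3.3, 3.5, 4.7]{BH}. The zero module counts as
cyclic.

\begin{chunk}
Let $L$ be an $R$-module of finite length and $L^\vee$ its Matlis dual. The
latter does not change when $R$ is replaced by a residue ring over which $L$
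is a module. We say that $L$ is \emph{cocyclic} if $L^\vee$ is cyclic, that
is, if the socle of $L$ has length at most $1$.

\begin{subchunk}
\label{end}
One has $\End_R(L)\cong(L\otimes_RL^\vee)^\vee$, and so
$\ell(\End_R(L))=\ell(L\otimes_RL^\vee)$.
\end{subchunk}

\begin{subchunk}
\label{scalar}
If $L$ is cyclic or cocyclic, then each endomorphism of $L$ is multiplication
by an element of $R$, and $\ell(\End_R(L))=\ell(L)$.
\end{subchunk}

\begin{subchunk}
\label{local duality}
If $R$ is regular of dimension $d$, then $L^\vee\cong\Ext^d_R(L,R)$.
\end{subchunk}
\end{chunk}

\begin{chunk}
\label{setup}
Let $R$ be Cohen-Macaulay of dimension $d$, with dualizing module $D$. Let
$\bsz=z_1,\dots,z_d$ be an $R$-regular sequence and $M$ a maximal
Cohen-Macaulay module. For $\fp$ in the set $\Min R$ of minimal primes, let
$e_\fp$ denote the multiplicity of $R/\fp$ with respect to $(\bsz)$. We say
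that $M$ has \emph{rank} $r$ if $M_\fp\cong R_\fp^r$ for all $\fp\in\Min R$.

\begin{subchunk}
\label{dagger}
The module $M^\dagger$ is maximal Cohen-Macaulay, and
$M^{\dagger\dagger}\cong M$.
\end{subchunk}

\begin{subchunk}
\label{dagger fibers}
One has $M^\dagger/\bsz M^\dagger\cong(M/\bsz M)^\vee$, and
$(M^\dagger)_\fp\cong(M_\fp)^\vee$ for $\fp\in\Min R$.
\end{subchunk}

\begin{subchunk}
\label{associativity}
$\ell(M/\bsz M)=\sum_{\fp\in\Min R}e_\fp\,\ell_{R_\fp}(M_\fp)$.
\end{subchunk}
\end{chunk}

Our hypotheses on torsion and on extensions enter only through the next
result.

\begin{proposition}
\label{fiber}
In the situation of {\rm\ref{setup}}, assume one of the following.
\begin{enumerate}[\quad\rm(a)]
\item The module $M\otimes_RM^\dagger$ is maximal Cohen-Macaulay.
\item $\Ext^i_R(M,M)=0$ for all $i\in[1,d]$.
\end{enumerate}
The module $L=M/\bsz M$ then satisfies
\[
\ell(\End_R(L))=\sum_{\fp\in\Min R}e_\fp\,\ell_{R_\fp}(\End_{R_\fp}(M_\fp))\,.
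\]
If $M$ has rank $r$, then $\ell(L)=r\,\ell(R/(\bsz))$ and
$\ell(\End_R(L))=r^2\,\ell(R/(\bsz))$.
\end{proposition}

\begin{proof}
Assume (a). By \ref{dagger fibers}, the module $M\otimes_RM^\dagger$ reduces
modulo $\bsz$ to $L\otimes_RL^\vee$, and localizes at $\fp\in\Min R$ to
$M_\fp\otimes_{R_\fp}(M_\fp)^\vee$. Apply \ref{associativity} to it and use
\ref{end}.

Assume (b), and set $M_j=M/(z_1,\dots,z_j)M$. The exact sequences
\[
0\lra M_j\xra{\ z_{j+1}\ }M_j\lra M_{j+1}\lra0
\]
give, by induction on $j$, that $\Ext^i_R(M,M_j)=0$ for $i\in[1,d-j]$. For
$j<d$ they therefore stay exact under $\Hom_R(M,-)$. Thus $\bsz$ is regular on
$\End_R(M)$, with quotient $\Hom_R(M,L)=\End_R(L)$. Now apply
\ref{associativity} to $\End_R(M)$.

The last assertion follows by applying \ref{associativity} to $M$ and to $R$.
\end{proof}

\section{Modules of finite length in dimension two}
\label{Plane}

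In this section $(S,\fn)$ is a regular local ring of dimension $2$.

\begin{theorem}
\label{plane}
Every $S$-module $L$ of finite length satisfies
\[
\ell(\End_S(L))\ge\ell(L)\,.
\]

Equality holds if and only if $L$ is cyclic or cocyclic.
\end{theorem}

\begin{Remark}
For modules over $k[x,y]$ the inequality is classical. It follows from the
irreducibility of the variety of pairs of commuting matrices, proved by
Motzkin and Taussky \cite{MT} and by Gerstenhaber \cite{Ge}. Neubauer and
Sethuraman \cite{NS} relate the case of equality to the rank of the algebra
generated by the pair. We have not met the description of that case given
above, and it is this description that we need. Induction along the modules
$x^iL$ is familiar from matrix proofs of Gerstenhaber's theorem, such as
\cite{BaHa}. The passage from $X/Y$ to $X/xY$ below is a version for modules
of the basic double link of Lazarsfeld and Rao \cite{LR}.
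\end{Remark}

The main point is a comparison of the endomorphisms of $L$ with those of $xL$.

\begin{lemma}
\label{drop}
If $L$ has finite length and $x\in\fn\smallsetminus\fn^2$, then
\[
\ell(\End_S(L))\ge\ell(\End_S(xL))+\ell(L/xL)\,.
\]
\end{lemma}

\begin{proof}
We may assume $L\ne0$. The ring $O=S/(x)$ is a discrete valuation ring.

Choose an exact sequence $0\to Z\to F\to L\to0$ with $F$ finite free. The
image of $Z$ in $F/xF$ has finite colength, so it is a free $O$-module of the
same rank as $F/xF$. Lifting a basis of it to $Z$, we get a map
$\psi\col F\to F$ with $\Imag(\psi)\subseteq Z$, such that $\psi\otimes_SO$ is
injective with cokernel $L/xL$. In particular, $\det\psi$ lies in $\fn$ and not
in $(x)$. So $\psi$ is injective, the ring $C=S/(\det\psi)$ has dimension one,
and $C/xC$ is artinian.

Set $X=\Coker(\psi)$. This is a $C$-module of projective dimension one over
$S$. As $\psi\otimes_SO$ is injective, we have $\Tor_1^S(X,O)=0$, so $x$ is
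$X$-regular. The surjection $X\to L$ is bijective modulo $x$, so its kernel
lies in $xX$. Write that kernel as $xY$ with $Y\subseteq X$, and let
$\alpha\col Y\to X$ be the inclusion. Multiplication by $x$ gives
$X/Y\cong xX/xY\cong xL$. With $L_0=xL$ and $L_1=L$, we thus have exact
sequences
\[
0\lra Y\xra{\ x^j\alpha\ }X\lra L_j\lra0\qquad\text{for}\quad j=0,1\,.
\]
Write $(-)'$ for $\Ext^1_S(-,S)$. Since $\Ext^2_S(X,S)=0$, from
\ref{local duality} we obtain exact sequences
\[
X'\xra{\ x^j\alpha'\ }Y'\lra L_j^\vee\lra0\qquad\text{for}\quad j=0,1\,.
\]
Consider the $C$-module $T=X\otimes_SY'$ and its submodule
\[
U=\Imag(\alpha\otimes_SY')+\Imag(X\otimes_S\alpha')\,.
\]
Right exactness of tensor products gives $L_j\otimes_SL_j^\vee\cong T/x^jU$ for
$j=0,1$. In view of \ref{end}, this yields
\begin{equation}
\label{difference}
\ell(\End_S(L))-\ell(\End_S(xL))=\ell(U/xU)\,.
\end{equation}

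Let $\fp$ be a prime ideal of $S$ minimal over $(\det\psi)$. The ring $S_\fp$
is a discrete valuation ring. The modules $X/Y$ and $T/U$ have finite length,
so $Y_\fp=X_\fp$ and $U_\fp=T_\fp$. The $S_\fp$-modules $X_\fp$ and
$(Y')_\fp\cong\Ext^1_{S_\fp}(X_\fp,S_\fp)$ have the same finite length, so Lemma
\ref{dvr} gives $\ell_{S_\fp}(U_\fp)\ge\ell_{S_\fp}(X_\fp)$. With the notation
of Lemma \ref{herbrand}, that lemma now yields
\[
\ell(U/xU)\ge\chi(U)\ge\chi(X)=\ell(X/xX)=\ell(L/xL)\,.
\]
Together with \eqref{difference}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{plane}}]
Equality holds for cyclic and for cocyclic modules by \ref{scalar}. We prove
the other assertions by induction on $\ell(L)$. They are clear for $L=0$.

Let $L\ne0$, choose $x\in\fn\smallsetminus\fn^2$, and set $O=S/(x)$. The
$O$-modules $P=L/xL$ and $K=(0:x)_L$ both have length
$m=\ell(L)-\ell(xL)>0$. Lemma \ref{drop} and the induction hypothesis give
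\[
\ell(\End_S(L))\ge\ell(\End_S(xL))+m\ge\ell(xL)+m=\ell(L)\,.
\]

Assume that the two ends are equal. Then $\ell(\End_S(xL))=\ell(xL)$, so $xL$
is cyclic or cocyclic by the induction hypothesis. By \ref{scalar} the
endomorphisms of $xL$ are multiplications by elements of $S$, so they extend to
$L$. An endomorphism of $L$ vanishes on $xL$ if and only if its image lies in
$K$. Restriction to $xL$ therefore gives an exact sequence
\[
0\lra\Hom_O(P,K)\lra\End_S(L)\lra\End_S(xL)\lra0\,.
\]
It shows that $\ell(\Hom_O(P,K))=m$, so $P$ or $K$ is cyclic by Lemma
\ref{dvr}.

If $P$ is cyclic, then so is $L$, by Nakayama's Lemma. If $K$ is cyclic, then
its socle is simple, because $O$ is a discrete valuation ring. The socle of $L$
lies in $K$, so in this case $L$ is cocyclic.
\end{proof}

\begin{corollary}
Let $u$ and $v$ be commuting $n\times n$ matrices over a field $k$. Their
common centralizer has rank $n$ over $k$ if and only if each primary component
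of the $k[u,v]$-module $k^n$ is cyclic or has a cyclic $k$-dual.
\end{corollary}

\begin{proof}
Apply the theorem over the localizations of $k[x,y]$ at maximal ideals. On
modules of finite length over these rings, Matlis duality is $\Hom_k(-,k)$.
\end{proof}

\section{Cohen-Macaulay rings of codepth two}
\label{Codepth}

We now prove the main result.

\begin{theorem}
\label{main}
Let $R$ be a Cohen-Macaulay local ring with dualizing module $D$ and
$\codepth R\le2$. For a maximal Cohen-Macaulay module $M$ of rank one the
following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The module $M\otimes_RM^\dagger$ is maximal Cohen-Macaulay.
\item $\Ext^i_R(M,M)=0$ for all $i\in[1,\dim R]$.
\item $M\cong R$ or $M\cong D$.
\end{enumerate}
\end{theorem}

\begin{Remark}
In dimension one, Goto, Takahashi, Taniguchi, and Truong \cite{GTTT} studied
whether (i) implies (iii). They proved that it does for rings of multiplicity
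at most $6$, and that it does not in general. The theorem places no bound on
the multiplicity.
\end{Remark}

\begin{proof}
If (iii) holds, then $M\otimes_RM^\dagger\cong D$ and $\Ext^i_R(M,M)=0$ for all
$i>0$.

Assume (i) or (ii). By prime avoidance, choose a maximal $R$-regular sequence
$\bsz$ that is linearly independent modulo $\fm^2$. The artinian ring
$R/(\bsz)$ has embedding dimension at most $2$. By Cohen's Structure Theorem it
is a residue ring of a regular local ring $S$ of dimension $2$.

Set $L=M/\bsz M$. Proposition \ref{fiber}, with $r=1$, gives
$\ell(\End_S(L))=\ell(L)$. By Theorem \ref{plane}, one of $L$ and $L^\vee$ is
cyclic. By \ref{dagger fibers} and Nakayama's Lemma, one of $M$ and
$M^\dagger$ is cyclic.

The module $M$ is faithful, as it has rank one and $R$ has no embedded primes.
By \ref{dagger} the module $M^\dagger$ is faithful as well. Thus $M\cong R$, or
else $M^\dagger\cong R$ and $M\cong M^{\dagger\dagger}\cong D$.
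\end{proof}

The Gorenstein rings of codepth at most $2$ are the complete intersections of
codimension at most $2$. Part (1) below is the Conjecture for ideals in these
rings.

\begin{corollary}
\label{ideals}
Let $R$ be a Gorenstein local ring with $\codepth R\le2$, and let $I$ be an
ideal containing a regular element. Each condition below implies that $I$ is
principal.
\begin{enumerate}[\quad\rm(1)]
\item $\dim R=1$ and $I\otimes_RI^*$ is torsion-free.
\item $\dim R=1$ and $\Ext^1_R(I,I)=0$.
\item The module $I\otimes_RI^*$ is reflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $D=R$ and $I$ has rank one. In dimension one, nonzero torsion-free
modules are maximal Cohen-Macaulay, so the theorem covers (1) and (2).

For (3) we use a standard argument, which goes back to Auslander \cite{Au}. We
may assume that $R$ is complete. It is then the quotient of a regular local
ring by an unmixed ideal of height at most $2$, so all its localizations have
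codepth at most $2$. By (1), the module $I_\fp$ is free when $\dim R_\fp\le1$.
The natural map
\[
\varkappa\col I\otimes_RI^*\lra\End_R(I)
\]
is bijective at these primes. Its source is torsion-free, so it is injective.
Suppose that $\Coker(\varkappa)$ has an associated prime $\fp$. Then
$\dim R_\fp\ge2$. At $\fp$ the reflexive source of $\varkappa$ has depth at
least $2$ and the torsion-free target has depth at least $1$. The cokernel thus
has positive depth at $\fp$, a contradiction. So the identity of $I$ lies in
the image of $\varkappa$, which means that $I$ is free.
\end{proof}

\section{Artinian towers of pure equations}
\label{Towers}

For modules of higher rank, Proposition \ref{fiber} calls for a lower bound on
$\ell(\End(L))$ that is quadratic in $\ell(L)$. We prove one for the following
algebras.

\begin{chunk}
\label{tower}
Let $k$ be a field and $A$ a $\BZ^s$-graded $k$-algebra, generated by nilpotent
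elements $x_1,\dots,x_c$ with $x_i\in A_{n_i}$. Set $B_0=k$ and
$B_i=k[x_1,\dots,x_i]\subseteq A$. We call $A$ a \emph{pure tower} if there
are positive integers $a_1,\dots,a_c$ with the properties below.
\begin{enumerate}[\quad\rm(1)]
\item $x_i^{a_i}\in B_{i-1}$ for $i\in[1,c]$.
\item $\rank_kA=a_1\cdots a_c$.
\item If $j\in\BZ$ and $jn_i\in\BZ n_1+\dots+\BZ n_{i-1}$, then $a_i$ divides
$j$.
\end{enumerate}

By (1) and (2), the elements $1,x_i,\dots,x_i^{a_i-1}$ form a basis of $B_i$
over $B_{i-1}$. So $A$ is an artinian local complete intersection with residue
field $k$. An example is the algebra
$k[X_1,\dots,X_c]/(X_1^{a_1},\dots,X_c^{a_c})$ with its $\BZ^c$-grading.
\end{chunk}

\begin{theorem}
\label{quadratic}
Let $A$ be a pure tower. All $A$-modules $L$ and $N$ satisfy
\[
\ell(A)\,\ell(\Hom_A(L,N))\ge\ell(L)\,\ell(N)\,.
\]

If equality holds with $N=L$, then $L$ is free.
\end{theorem}

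\begin{Remark}
The proof twists modules by the automorphisms that come from the grading. Xia
\cite{Xi} uses graded twists to show that a module over a quantum complete
intersection is projective when its self-extensions vanish in degrees $1$ and
$2$. The last step below is an averaging argument of the kind used by Higman
\cite{Hi}.
\end{Remark}

\begin{proof}
Extending scalars, we may assume that $k$ is algebraically closed. The torus
$\BT=\Hom(\BZ^s,k^\times)$ is an irreducible variety. It acts on $A$ by algebra
automorphisms, with $\tau b=\tau(n)b$ for $b\in A_n$. For $\tau\in\BT$ and
$i\in[0,c]$ set
\[
H_i(\tau)=\{\phi\in\Hom_k(L,N)\mid\phi(bv)=(\tau b)\phi(v)
\text{ for all }b\in B_i\,,\ v\in L\}\,.
\]
It suffices to test $b=x_1,\dots,x_i$, so this space is the kernel of a matrix
whose entries are regular functions of $\tau$. Its rank therefore takes its
least value, $h_i$, on a dense open subset of $\BT$. Note that
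$h_0=\ell(L)\ell(N)$ and $H_c(1)=\Hom_A(L,N)$.

Let $\zeta\in k$ satisfy $\zeta^{a_i}=1$. By \ref{tower}(3), the group
$\BZ n_1+\dots+\BZ n_i$ has a character that is trivial on $n_1,\dots,n_{i-1}$
and takes $n_i$ to $\zeta$. Since $k^\times$ is divisible, it extends to some
$\sigma_{i,\zeta}\in\BT$; we take $\sigma_{i,1}=1$. Call $\tau$ \emph{general}
if $H_i(\sigma_{i,\zeta}\tau)$ has rank $h_i$ for each of the finitely many
pairs $(i,\zeta)$. The general elements form a dense open set.

\begin{step}
\label{chain}
One has $h_{i-1}\le a_ih_i$ for $i\in[1,c]$.
\end{step}

Fix a general $\tau$ and set $a=a_i$. Define commuting endomorphisms $\rho$ and
$\lambda$ of $H_{i-1}(\tau)$ by
\[
(\rho\phi)(v)=\phi(x_iv)\qquad\text{and}\qquad
(\lambda\phi)(v)=(\tau x_i)\phi(v)\,.
\]
As $x_i^a$ lies in $B_{i-1}$, we have $\rho^a=\lambda^a$. Let
$\zeta_1=1,\zeta_2,\dots,\zeta_a$ be the roots of $X^a-1$, listed with
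multiplicities. Then
\begin{equation}
\label{factor}
\prod_{j=1}^a(\rho-\zeta_j\lambda)=0\qquad\text{and}\qquad
\Ker(\rho-\zeta_j\lambda)=H_i(\sigma_{i,\zeta_j}\tau)\,.
\end{equation}
The nullity of a product is at most the sum of the nullities of the factors, so
the claim follows.

Step \ref{chain} yields the inequality in the theorem:
\begin{equation}
\label{inequalities}
\ell(L)\ell(N)=h_0\le a_1h_1\le\dots\le a_1\cdots a_ch_c
\le\ell(A)\,\rank_kH_c(1)\,.
\end{equation}
From now on we assume that $N=L$ and that the two ends of
\eqref{inequalities} are equal.

\begin{step}
\label{invertible}
For some general $\tau$ the space $H_c(\tau)$ contains a bijective map $\phi_c$.
\end{step}

Indeed, $H_c(1)$ has rank $h_c$, so the matrix defining $H_c(\tau)$ has
constant rank near $\tau=1$. Its kernels form a vector bundle there. Choose a
local section whose value at $1$ is the identity of $L$. Its determinant is
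nonzero on a nonempty open set, and that set contains a general element.

\begin{step}
\label{lift}
For this $\tau$ there are maps $\phi_i\in H_i(\tau)$, $i\in[0,c-1]$, such that
\[
\phi_i(v)=\sum_{j=0}^{a_i-1}(\tau x_i)^{a_i-1-j}\phi_{i-1}(x_i^jv)
\qquad\text{for all}\quad i\in[1,c]\,,\ v\in L\,.
\]
\end{step}

In the notation of Step \ref{chain}, set
$\nu=\prod_{j=2}^a(\rho-\zeta_j\lambda)=\sum_{j=0}^{a-1}\lambda^{a-1-j}\rho^j$.
By \eqref{factor}, the image of $\nu$ lies in $H_i(\tau)$, and its kernel has
rank at most $(a-1)h_i$. Since now $h_{i-1}=ah_i$, the image is all of
$H_i(\tau)$. So $\phi_{c-1},\dots,\phi_0$ can be chosen in turn.

\begin{step}
The module $L$ is free.
\end{step}

Let $A$ act on $A\otimes_kL$ through the first factor. Define
$\theta_i\col L\to A\otimes_kL$ by
\[
\theta_0(v)=1\otimes v\qquad\text{and}\qquad
\theta_i(v)=\sum_{j=0}^{a_i-1}x_i^{a_i-1-j}\theta_{i-1}(x_i^jv)\,.
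\]
If $\theta_{i-1}$ is $B_{i-1}$-linear, then so is $\theta_i$, and in addition
\[
x_i\theta_i(v)-\theta_i(x_iv)
=x_i^{a_i}\theta_{i-1}(v)-\theta_{i-1}(x_i^{a_i}v)=0\,.
\]
By induction, $\theta_c$ is $A$-linear.

Define $\pi\col A\otimes_kL\to L$ by $\pi(b\otimes v)=(\tau b)\phi_0(v)$. It
satisfies $\pi(bw)=(\tau b)\pi(w)$ for $b\in A$, so Step \ref{lift} gives
$\pi\theta_i=\phi_i$ for each $i$, again by induction. The map $\phi_c^{-1}\pi$
is $A$-linear and is a left inverse of $\theta_c$. Thus $L$ is a direct summand
of a free module over the local ring $A$.
\end{proof}

For commutative truncated polynomial algebras, the next result removes the
hypothesis in degree $2$ from the theorem of \cite{Xi}. It fails for general
artinian Gorenstein rings, by an example of B\"ohmler and Marczinzik
\cite{BM}.

\begin{corollary}
\label{artinian}
If $A$ is a pure tower and $\Ext^1_A(L,L)=0$, then $L$ is free.
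\end{corollary}

\begin{proof}
An exact sequence $0\to Z\to F\to L\to0$ with $F$ finite free stays exact under
$\Hom_A(-,L)$. It follows that
\[
\ell(A)\ell(\End_A(L))+\ell(A)\ell(\Hom_A(Z,L))
=\ell(F)\ell(L)=\ell(L)^2+\ell(Z)\ell(L)\,.
\]
By the theorem, each summand on the left is at least the corresponding one on
the right. So $\ell(A)\ell(\End_A(L))=\ell(L)^2$, and $L$ is free.
\end{proof}

\section{Monomial curves}
\label{Curves}

Lifting the result of the preceding section to dimension one, we obtain cases
of the Conjecture with no restriction on rank or on codimension.

\begin{theorem}
\label{deformed}
Let $R$ be a local ring with a regular element $z\in\fm$ such that $R/(z)$ is a
pure tower. Let $M$ be a torsion-free $R$-module that has a rank.

If $M\otimes_RM^*$ is torsion-free, or if $\Ext^1_R(M,M)=0$, then $M$ is free.
\end{theorem}

\begin{proof}
Set $A=R/(z)$ and $L=M/zM$; we may assume $M\ne0$. By \ref{tower} the ring $R$
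is Gorenstein of dimension one, so $M^\dagger=M^*$. If $M$ has rank $r$, then
Proposition \ref{fiber} gives
\[
\ell(A)\,\ell(\End_A(L))=r^2\ell(A)^2=\ell(L)^2\,.
\]
By Theorem \ref{quadratic} the $A$-module $L$ is free. As $z$ is $M$-regular,
$M$ is free.
\end{proof}

\begin{chunk}
\label{free}
Let $\Gamma=\langle n_0,\dots,n_c\rangle$ be a numerical semigroup. Set
$d_i=\gcd(n_0,\dots,n_i)$, so that $d_c=1$, and $a_i=d_{i-1}/d_i$. One says
that $\Gamma$ is \emph{free} if the generators can be chosen and ordered so
that
\[
a_in_i\in\langle n_0,\dots,n_{i-1}\rangle\qquad\text{for all}\quad i\in[1,c]\,.
\]
Semigroups of plane branches are examples, and every embedding dimension
occurs; see \cite{RG} for background. For a field $k$ we set
$k[[\Gamma]]=k[[t^{n_0},\dots,t^{n_c}]]$.

If $k[[\Gamma]]$ is Gorenstein of embedding dimension $3$, then by a theorem of
Herzog \cite{He}, cf.\ also \cite[Ch.~9]{RG}, one has
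$\Gamma=\langle am,am',bm+b'm'\rangle$ with $b,b'\ge0$ and
$\gcd(m,m')=1=\gcd(a,bm+b'm')$. Such a semigroup is free, with $a_1=m$ and
$a_2=a$.
\end{chunk}

\begin{corollary}
\label{semigroups}
Let $R=k[[\Gamma]]$, where $\Gamma$ is a free numerical semigroup; for
instance, let $R$ be a Gorenstein numerical semigroup ring with $\edim R=3$.

If $M$ and $M\otimes_RM^*$ are torsion-free, then $M$ is free.
\end{corollary}

\begin{proof}
We check that $A=R/(t^{n_0})$ is a pure tower. It is $\BZ$-graded, and is
generated by the classes $x_i$ of $t^{n_i}$ for $i\in[1,c]$. The element
$t^{a_in_i}$ is a monomial in $t^{n_0},\dots,t^{n_{i-1}}$, so \ref{tower}(1)
holds. We have $\rank_kA=n_0=a_1\cdots a_c$, which is \ref{tower}(2). Finally,
if $jn_i$ lies in $\BZ n_1+\dots+\BZ n_{i-1}$, then $d_{i-1}$ divides $jn_i$.
Since $\gcd(d_{i-1},n_i)=d_i$, it follows that $a_i$ divides $j$.

As $R$ is a domain, $M$ has a rank, and Theorem \ref{deformed} applies.
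\end{proof}

\section{Relations with earlier work on the conjecture}
\label{Relations}

The closest earlier results that we know of are the following.

\begin{chunk}
For $R$ and $M$ satisfying the hypotheses of the Conjecture, $M$ is free in
each of these cases.

\begin{subchunk}
\label{hypersurface}
$\codepth R\le1$ (Huneke and Wiegand \cite{HW}).
\end{subchunk}

\begin{subchunk}
\label{twogen}
$R$ is a complete intersection numerical semigroup ring and $M$ is an ideal
generated by two monomials (Garc\'\i a-S\'anchez and Leamer \cite{GL}).
\end{subchunk}

\begin{subchunk}
$M$ is an ideal and $R$ has multiplicity at most $6$ (Goto, Takahashi,
Taniguchi, and Truong \cite{GTTT}).
\end{subchunk}
\end{chunk}

Huneke, Iyengar, and Wiegand \cite{HIW} raise the bound on the multiplicity,
and treat classes of ideals in complete intersections by means of conormal
modules and linkage. Other classes of ideals are handled in \cite{CGTT}.

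For ideals, Corollary \ref{ideals} extends \ref{hypersurface} to codepth two,
with no condition on the multiplicity of the ring or on the generators of the
ideal. For free semigroups, Corollary \ref{semigroups} extends \ref{twogen}
from two-generated monomial ideals to all torsion-free modules, graded or not.

Two examples mark limits of the arguments.

\begin{chunk}
Theorem \ref{main} fails in codepth $4$. The ideal $(s^3,s^4)$ is a dualizing
module for $k[[s^3,s^4,s^5]]$, and $R=k[[s^3,s^4,s^5,t^3,t^4,t^5]]$ is flat over
this ring. So $M=(s^3,s^4)R$ is maximal Cohen-Macaulay of rank one, with
$\Ext^i_R(M,M)=0$ for all $i>0$. It is minimally generated by $2$ elements,
while $D$ needs $4$.
\end{chunk}

\begin{chunk}
The inequality in Theorem \ref{quadratic} fails for some artinian complete
intersections when $L\ne N$. The ring $A=k[x,y]/(xy,x^3-y^3)$ has length $6$,
the modules $L=A/(x)$ and $N=A/(y)$ have length $3$, and $\Hom_A(L,N)\cong k$.
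\end{chunk}

Outside the rings of Theorem \ref{deformed}, we have not decided the Conjecture
for modules of rank at least $2$ in codimension two, nor for ideals in complete
intersections of higher codimension. By Proposition \ref{fiber}, all the
remaining cases for complete intersections would follow from a positive answer
to the next question.

\begin{Question}
Does every non-free module $L$ over an artinian local complete intersection $A$
satisfy $\ell(A)\,\ell(\End_A(L))>\ell(L)^2$?
\end{Question}

\appendix

\section{Lemmas about lengths}
\label{Lengths}

Both facts below are elementary. The case of equality in the first one is what
produces cyclic modules in Theorem \ref{plane}.

\begin{lemma}
\label{dvr}
If $P$ and $K$ are modules of the same finite length $m$ over a discrete
valuation ring $O$, then
\[
\ell(\Hom_O(P,K))=\ell(P\otimes_OK)\ge m\,.
\]
If equality holds on the right, then $P$ or $K$ is cyclic.
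\end{lemma}

\begin{proof}
We may assume $m>0$. Write $P$ and $K$ as direct sums of nonzero cyclic
modules, of lengths $p_1\ge\dots\ge p_u$ and $q_1\ge\dots\ge q_w$ respectively.
Both lengths in question equal $\sum_{i,j}\min\{p_i,q_j\}$. By symmetry we may
assume $q_1\ge p_1$. The terms with $j=1$ then add up to $m$. Any other term is
positive, so equality forces $w=1$.
\end{proof}

\begin{lemma}
\label{herbrand}
Let $C$ be a local ring of dimension one, and $x$ an element of its maximal
ideal such that $C/xC$ is artinian. For every $C$-module $N$ the number
$\chi(N)=\ell(N/xN)-\ell((0:x)_N)$ satisfies
\[
\chi(N)=\sum_{\fp\in\Min C}\ell(C/(\fp+xC))\,\ell_{C_\fp}(N_\fp)\,.
\]
\end{lemma}

\begin{proof}
Both sides are additive on short exact sequences, the left one by the Snake
Lemma. They vanish on the residue field, and they agree on $C/\fp$ for each
$\fp\in\Min C$. Every $C$-module has a finite filtration with such quotients.
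\end{proof}

\end{document}
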